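# Closed Quotations and Implicit Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short common proof of the four soundness theorems of Dal Lago and Hofmann. Functions representable in Elementary Affine Logic are elementary. Those representable in Soft Affine Logic, Light Affine Logic or LFPL are polynomial time, and LFPL may include polymorphism, a modality and lazy trees. The proof interprets boxes as quotations of *closed* terms in an untyped affine λ-calculus. Substitution never enters a quotation, so the cost of evaluating any term can be read off a table of six rewrite rules, with five more for LFPL. Types are needed only to show that evaluation returns an answer of the right shape, and ordinary realizability suffices for that.

## 1 Introduction

Elementary, Soft and Light Affine Logic (EAL, SAL, LAL) control complexity by restricting the exponential of linear logic [3, 6, 13, 18]. The language LFPL does so by making constructors consume a resource [15]. Each system has a soundness theorem, which places its representable functions in a complexity class. Dal Lago and Hofmann [9] proved all four in one realizability framework. Every realizer there carries a bound from an ordered monoid with a distance function. A monoid has to be found for each system, and each rule has to be checked against it.

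In this paper we show that the bounds can be left out of the model. For each system we give an untyped calculus in which *every* term is cheap to evaluate. A box becomes a quotation of a closed term, and its inputs are passed to it by operators that combine quotations. Since the calculus is affine, β-reduction then only shrinks terms. All growth is due to a few explicit rules that copy closed code.

For LAL, the hardest case in [9], the whole estimate is the following. A term of size $S$ takes fewer than $S$ steps, because each step shrinks the part outside quotations. No copyable quotation outgrows $S$, because it can grow only by using up an operator of the initial term. Hence sizes stay at most $S^2$. A fixed number of such evaluations computes the function.

Section 2 defines the calculi and Section 3 interprets the three logics in them. Sections 4, 5 and 6 prove soundness for EAL, SAL and LAL. Section 7 treats LFPL.

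**Related Work.** The closest semantic proofs are [9] and its descendants. A smaller monoid for LAL was given in [10] and simplified by Brunel and Madet [8]. The method was extended by Brunel [7] and Atkey [4]. These models all pair realizers with bounds. Ours uses plain saturated sets [17].

The closest syntactic proofs normalize level by level [3, 11, 13, 20], and our successive evaluations follow this idea of Girard. In Terui's calculus [20], variables are substituted into boxes. One therefore needs a discipline on the depth and number of their occurrences, a proof that reduction preserves it, and an auxiliary unfolding of terms to obtain the quadratic bound; see also [19]. Closed quotations remove the depth discipline and the unfolding, and we need neither commuting conversions nor subject reduction. Those works also bound full normalization, which soundness does not require and which we do not address.

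Several other ingredients are borrowed. Our weight is Lafont's [18], and for SAL we only adapt his argument. Bounding an iteration by the resources occurring in its argument is due to Aehlig and Schwichtenberg [2]. Glover and Hoffmann [14] recently streamlined that proof, and Section 7 applies the idea to the extension of LFPL in [9]. Resource-bounded untyped realizers occur in Hofmann's BCK-algebra [16], and combinators for a restricted exponential in work of Abramsky [1]. Reading a modality as a type of closed code comes from staged computation [12].

## 2 A Computational Model

Let $\dagger$ range over $!$ and $\S$. *Terms* are given by
$$t,u::=x\mid c\mid \lambda x.t\mid t\,u\mid \dagger t$$
subject to two conditions:

1. each variable, free or bound, has at most one occurrence;
2. in a *quotation* $\dagger t$, the term $t$ is closed.

Quotation binds more tightly than application. The constants $c$ are $\varepsilon,\mathsf s_0,\mathsf s_1$ and the *operators* $\mathsf{ap}_\dagger$, $\mathsf{dup}$, $\mathsf{der}$, $\mathsf{use}_m$ for $m\in\mathbb N$, and $\mathsf{map}_b$ for closed terms $b$.

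For $r\in\mathbb N$, the *weight* of a term is defined by
$$\|x\|_r=1,\qquad \|\lambda x.t\|_r=1+\|t\|_r,\qquad \|t\,u\|_r=\|t\|_r+\|u\|_r,\qquad \|\dagger t\|_r=1+r\|t\|_r.$$
Constants have weight $2$, except that $\|\mathsf{map}_b\|_r=2+r\|b\|_r$. The *size* of $t$ is $|t|=\|t\|_1$. Its *depth* $\partial(t)$ is the maximal nesting of quotations and subscripts $b$. By induction on $t$,
$$1\le\|t\|_0\le|t|\le\|t\|_r\le r^{\partial(t)}|t|\qquad(r\ge1).\tag{1}$$

Here are the rewrite rules, each with the change of weight it causes.

$$
\begin{array}{rcl|l}
(\lambda x.t)\,u&\to&t[u/x]&\le-1\\
\mathsf{ap}_\dagger\;{\dagger t}\;{\dagger u}&\to&\dagger(t\,u)&-3\\
\mathsf{map}_b\;{!t}&\to&!(b\,t)&-2\\
\mathsf{der}\;{!t}&\to&\S t&-2\\
\mathsf{dup}\;{!t}\;u&\to&u\;{!t}\;{!t}&r\|t\|_r-1\\
\mathsf{use}_m\;{!t}\;u&\to&u\,t\cdots t\quad(m\text{ copies})&(m-r)\|t\|_r-3
\end{array}
$$

*Table 1. Rules and changes of weight.*

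The first entry holds because $x$ occurs at most once, and not in a quotation or a subscript. The others are subtractions.

We reduce closed terms only, in the contexts
$$E::=\square\mid E\,t\mid c\,E\mid \mathsf{ap}_\dagger\;{\dagger t}\;E.$$
Abstractions and quotations are irreducible, so reduction is deterministic. It preserves conditions 1 and 2, since only closed terms are substituted or copied. The hole is never inside a quotation, so Table 1 also gives the change of weight of the whole term.

To *evaluate* a term is to reduce it as long as possible. An evaluation is *bounded by $N$* if it has at most $N$ steps and all its terms have size at most $N$. A term of size $N$ has fewer than $2N$ nodes, and a step only locates, moves and copies subterms. A Turing machine can therefore perform such an evaluation in time polynomial in $N$ and the written length of the initial term.

The *erasure* $t^\circ$ is the ordinary λ-term obtained by deleting all symbols $\dagger$, reading $\varepsilon,\mathsf s_0,\mathsf s_1$ as free variables, and putting
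$$\mathsf{ap}_\dagger^\circ=\mathsf{der}^\circ=\lambda x.x,\qquad \mathsf{map}_b^\circ=b^\circ,\qquad \mathsf{dup}^\circ=\lambda xy.y\,x\,x,\qquad \mathsf{use}_m^\circ=\lambda xy.y\,x\cdots x.$$
Every rule erases to a β-equality, so
$$t\to u\quad\text{implies}\quad t^\circ=_\beta u^\circ.\tag{2}$$

## 3 Saturated Sets

A *calculus* is a choice of operators. Its *realizers* are the closed terms that contain no other operators, even in subscripts. They are closed under reduction.

Fix a calculus. For a set $X$ of realizers, let ${\uparrow}X$ be the set of realizers that reduce, in zero or more steps, to a member of $X$. Call $X$ *saturated* if $X={\uparrow}X$. Write $\langle t,u\rangle$ for $\lambda y.y\,t\,u$. Saturated sets are closed under intersection and under the operations
$$
\begin{aligned}
X\multimap Y&=\{t\mid t\,u\in Y\text{ for all }u\in X\},\\
X\otimes Y&={\uparrow}\{\langle t,u\rangle\mid t\in X,\ u\in Y\},\\
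\dagger X&={\uparrow}\{\dagger t\mid t\in X\}.
\end{aligned}
$$

**Lemma 1 (Basic Maps).** *Let $X,Y$ be saturated. Whenever the operator belongs to the calculus,*
$$
\begin{gathered}
\mathsf{ap}_\dagger\in\dagger(X\multimap Y)\multimap\dagger X\multimap\dagger Y,\qquad
\mathsf{der}\in{!X}\multimap\S X,\\
\mathsf{map}_b\in{!X}\multimap{!Y}\quad\text{for }b\in X\multimap Y,\\
\mathsf{dup}\in{!X}\multimap({!X}\multimap{!X}\multimap Y)\multimap Y,\\
\mathsf{use}_m\in{!X}\multimap(\underbrace{X\multimap\cdots\multimap X}_{m}\multimap Y)\multimap Y.
\end{gathered}
$$

*Proof.* Apply the operator to arguments from the indicated sets. Its modal arguments reduce in place to quotations. Its rule then applies, and the result lies in the target set by definition. Conclude by saturation. ∎

### 3.1 Interpreting the Three Logics

Formulae are built from atoms by $\multimap$, $\otimes$, $\forall$ and $!$, and in LAL also by $\S$. We recall the rules, assigning a term to each proof. The following are common to all three logics. Contexts separated by a comma have disjoint variables.

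$$
\frac{}{x:A\vdash x:A}\,I\qquad
\frac{\Gamma\vdash t:A\quad\Delta,x:A\vdash u:B}{\Gamma,\Delta\vdash u[t/x]:B}\,U\qquad
\frac{\Gamma\vdash t:A}{\Gamma,x:B\vdash t:A}\,W
$$
$$
\frac{\Gamma\vdash t:A\quad\Delta,x:B\vdash u:C}{\Gamma,\Delta,y:A\multimap B\vdash u[y\,t/x]:C}\,L_\multimap\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\multimap B}\,R_\multimap
$$
$$
\frac{\Gamma,x:A,y:B\vdash t:C}{\Gamma,z:A\otimes B\vdash z\,(\lambda xy.t):C}\,L_\otimes\qquad
\frac{\Gamma\vdash t:A\quad\Delta\vdash u:B}{\Gamma,\Delta\vdash\langle t,u\rangle:A\otimes B}\,R_\otimes
$$
$$
\frac{\Gamma,x:A[C/\alpha]\vdash t:B}{\Gamma,x:\forall\alpha.A\vdash t:B}\,L_\forall\qquad
\frac{\Gamma\vdash t:A\quad\alpha\notin FV(\Gamma)}{\Gamma\vdash t:\forall\alpha.A}\,R_\forall
$$

For the modal rules, let $\dagger[b;u_1,\dots,u_m]$ abbreviate $\mathsf{ap}_\dagger(\cdots(\mathsf{ap}_\dagger\;{\dagger b}\;u_1)\cdots)\,u_m$. This is $\dagger b$ when $m=0$.

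$$
\frac{\vec x:\Gamma\vdash t:A}{\vec x:{!\Gamma}\vdash{![\lambda\vec x.t;\vec x\,]}:{!A}}\,P\qquad
\frac{\vec x:\Gamma,\ \vec y:\Delta\vdash t:A}{\vec x:\S\Gamma,\ \vec y:{!\Delta}\vdash\S[\lambda\vec x\vec y.t;\vec x,\mathsf{der}\,y_1,\dots,\mathsf{der}\,y_l]:\S A}\,P_\S
$$
$$
\frac{x:A\vdash t:B}{x:{!A}\vdash\mathsf{map}_{\lambda x.t}\,x:{!B}}\,P_!^1\qquad
\frac{\vdash t:A}{\vdash{!t}:{!A}}\,P_!^2
$$
$$
\frac{\Gamma,x:{!A},y:{!A}\vdash t:B}{\Gamma,z:{!A}\vdash\mathsf{dup}\,z\,(\lambda xy.t):B}\,C\qquad
\frac{\Gamma,x_1:A,\dots,x_m:A\vdash t:B}{\Gamma,z:{!A}\vdash\mathsf{use}_m\,z\,(\lambda\vec x.t):B}\,M
$$

Each promotion abstracts its whole context before quoting, so these terms satisfy conditions 1 and 2. The logics and their calculi are as follows.

| Logic | Modal rules | Calculus | Operators |
|---|---|---|---|
| EAL | $P,\ C$ | elementary | $\mathsf{ap}_!,\ \mathsf{dup}$ |
| SAL | $P,\ M$ | soft | $\mathsf{ap}_!,\ \mathsf{use}_m$ |
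| LAL | $P_\S,\ P_!^1,\ P_!^2,\ C$ | light | $\mathsf{ap}_\S,\ \mathsf{der},\ \mathsf{map}_b,\ \mathsf{dup}$ |

Let $\eta$ assign saturated sets to atoms. Define $[\![A]\!]_\eta$ by the operations above, with $[\![\forall\alpha.A]\!]_\eta=\bigcap_X[\![A]\!]_{\eta[\alpha\mapsto X]}$, where $X$ ranges over saturated sets.

**Theorem 1.** *If $x_1:A_1,\dots,x_m:A_m\vdash t:B$ is derivable in one of the logics and $u_i\in[\![A_i]\!]_\eta$ for all $i$, then $t[\vec u/\vec x]\in[\![B]\!]_\eta$.*

*Proof.* By induction on the derivation. The cases $I$, $U$, $W$, $L_\multimap$ and $R_\otimes$ follow from the definitions, and $R_\multimap$ follows by saturation. The quantifier cases use $[\![A[C/\alpha]]\!]_\eta=[\![A]\!]_{\eta[\alpha\mapsto[\![C]\!]_\eta]}$ and the fact that $[\![A]\!]_\eta$ depends only on the free atoms of $A$. Rule $P_!^2$ is the definition of $!X$.

Each remaining rule abstracts variables from the term of its premise. As for $R_\multimap$, the abstraction $b$ lies in the corresponding iterated implication once its free variables have been substituted. For $L_\otimes$, if $u\to^*\langle u_1,u_2\rangle$ then $u\,b\to^*b\,u_1u_2$, and saturation applies. For the modal rules, apply Lemma 1. ∎

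### 3.2 Computing the Induced Function

Binary words have the type
$$\mathit{List}=\forall\alpha.\,{!(\alpha\multimap\alpha)}\multimap{!(\alpha\multimap\alpha)}\multimap\sharp(\alpha\multimap\alpha),$$
where $\sharp$ is $!$ in EAL, is $\S$ in LAL, and is absent in SAL.

A word $w=i_1\dots i_n$ has the usual cut-free proof. Start from the composition $\lambda x.y_1(\cdots(y_n\,x))$ of $n$ hypotheses $\alpha\multimap\alpha$. Apply $P$ in EAL, or $P_\S$ in LAL. Merge the hypotheses for each digit by $C$ or $M$, using $W$ for a missing digit. Finish with $R_\multimap$ twice and $R_\forall$. The resulting realizer $\underline w$ has size $O(n+1)$ and depth at most $1$, and contains $\mathsf{use}_m$ only for $m\le n$. We also write $\widehat w=\mathsf s_{i_1}(\cdots(\mathsf s_{i_n}\varepsilon))$.

Let $\pi$ be a proof of
$$\vdash\dagger_1\cdots\dagger_j\mathit{List}\multimap\dagger'_1\cdots\dagger'_k\mathit{List}$$
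with realizer $p$. Up to β-equality, $p^\circ$ is the usual λ-term of $\pi$, in which promotion is invisible and contraction identifies variables. The *function $f$ induced by $\pi$* is given by
$$p^\circ\,\underline w^\circ\,\mathsf s_0\,\mathsf s_1\,\varepsilon=_\beta\widehat{f(w)}.$$
By the Church–Rosser theorem, at most one word satisfies this equation.

The *run of $\pi$ on $w$* starts from $t_w=p\,(\dagger_1\cdots\dagger_j\underline w)$ and proceeds as follows.

1. Repeat $k$ times: evaluate, and remove the outer quotation symbol.
2. Apply the term to $!\mathsf s_0$ and $!\mathsf s_1$. In EAL and LAL, evaluate and remove the outer quotation symbol.
3. Apply the term to $\varepsilon$ and evaluate.

There are at most $k+2$ evaluations. For fixed $\pi$, the term $t_w$ has size $O(n+1)$ and bounded depth. The added arguments have total size $8$.

**Lemma 2.** *The run is well defined and ends with $\widehat{f(w)}$.*

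*Proof.* Let $\mathcal B={\uparrow}\{\widehat v\mid v\in\{0,1\}^*\}$. Then $\varepsilon\in\mathcal B$ and $\mathsf s_0,\mathsf s_1\in\mathcal B\multimap\mathcal B$. By determinism, evaluating a member of $\dagger X$ gives $\dagger t$ with $t\in X$, and evaluating a member of $\mathcal B$ gives some $\widehat v$.

By Theorem 1, $t_w\in\dagger'_1\cdots\dagger'_k[\![\mathit{List}]\!]$. So step 1 yields a member of $[\![\mathit{List}]\!]$. Taking $\mathcal B$ for $\alpha$, step 2 yields a member of $\mathcal B\multimap\mathcal B$, and step 3 yields some $\widehat v$. Removing a quotation symbol does not change the erasure, so (2) gives $v=f(w)$. ∎

**Remark 1.** In [9], $f$ is read from the denotation of $\pi$ in a model, again by application to the successors and the empty word. This gives the same function. On underlying sets, that model interprets modalities trivially, $\otimes$ by pairs, $\multimap$ by functions and $\forall$ by families. Replace saturated sets by relations between realizers and elements, saturated in the realizer. Relate pairs componentwise, and relate functions when they send related arguments to related results. Let $\dagger$ leave the element unchanged, and let $\forall$ range over all spaces and all such relations. The proofs of Lemma 1 and Theorem 1, with the element carried along, relate each realizer to the denotation of its proof. In Lemma 2, relate $t$ to $v$ when $t\to^*\widehat v$. The run then returns the word given by the model.

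It remains to bound the evaluations. Types play no part in this.

## 4 Elementary Realizers

**Proposition 1.** *The evaluation of an elementary realizer of size $S$ is bounded by $S\,2^S$.*

*Proof.* By Table 1 with $r=0$, every step lowers $\|\cdot\|_0$. By (1) there are fewer than $S$ steps. By Table 1 with $r=1$, a step at most doubles the size. ∎

**Corollary 1 (Soundness).** *The function induced by an EAL proof of $\vdash{!^j\mathit{List}}\multimap{!^k\mathit{List}}$ is computable in elementary time.*

*Proof.* By Lemma 2 it suffices to perform the run. Its evaluations are bounded by $k+2$ iterations of $S\mapsto(S+8)2^{S+8}$, starting from $O(n+1)$. ∎

## 5 Soft Realizers

**Proposition 2.** *Let $r\ge1$, and let $t$ be a soft realizer containing $\mathsf{use}_m$ only for $m\le r$. Every step in the evaluation of $t$ lowers $\|\cdot\|_r$, and the evaluation is bounded by $\|t\|_r$.*

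*Proof.* No step creates a new index $m$, so all the relevant entries of Table 1 are negative. By (1), the weight bounds both the number of steps and the sizes. ∎

**Corollary 2 (Soundness).** *The function induced by a SAL proof of $\vdash{!^j\mathit{List}}\multimap{!^k\mathit{List}}$ is computable in polynomial time.*

*Proof.* Let $r$ be the maximum of $1$, $n$ and the indices $m$ in the realizer of the proof. Neither evaluation nor removal of a quotation symbol increases $\|\cdot\|_r$. The arguments added during the run weigh $4r+4$. So every evaluation is bounded by $\|t_w\|_r+4r+4$, which is polynomial in $n$ by (1). Apply Lemma 2. ∎

## 6 Light Realizers

The light calculus lacks $\mathsf{ap}_!$, so two quotations cannot be merged into one that $\mathsf{dup}$ can copy. This improves Proposition 1 to a quadratic bound.

**Proposition 3.** *The evaluation of a light realizer of size $S$ is bounded by $S^2$.*

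*Proof.* Every step lowers $\|\cdot\|_0$, so there are at most $S-1$ steps.

Call an occurrence *exposed* if it is not inside a quotation or a subscript. Let $\mu(t)$ be the largest size of an exposed $!$-quotation in $t$ (or $0$ if there is none), plus the total size of the exposed operators $\mathsf{map}_b$. These subterms are disjoint, so initially $\mu\le S$. No step increases $\mu$:

- A β-step only moves or discards exposed quotations and operators.
- The rules for $\mathsf{ap}_\S$ and $\mathsf{der}$ produce a $\S$-quotation, whose contents are not exposed.
- The rule for $\mathsf{dup}$ repeats an exposed $!$-quotation, which leaves the maximum unchanged.
- The rule for $\mathsf{map}_b$ enlarges one quotation by $|b|$ and removes an operator of size $|b|+2$.

By Table 1 with $r=1$, only $\mathsf{dup}$ increases the size, and it adds less than $\mu\le S$. So all sizes are at most $S+(S-1)S=S^2$. ∎

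**Corollary 3 (Soundness).** *The function induced by an LAL proof of $\vdash\{!,\S\}^j\mathit{List}\multimap\{!,\S\}^k\mathit{List}$ is computable in polynomial time.*

*Proof.* By Proposition 3, the $k+2$ evaluations of the run are bounded by $O\big((n+1)^{2^{k+2}}\big)$. Apply Lemma 2. ∎

## 7 Interpreting LFPL

LFPL has no contraction, and only iteration copies code. Each node of a data structure holds a *diamond*, and programs cannot create diamonds. The number of diamonds in the input therefore supplies the parameter $r$ for the argument of Section 5.

### 7.1 The Language

The extension of LFPL in [9] is described through its model. We present it by rules.

Types are built with $\multimap,\otimes,\forall,!,+,\times$, the resource type $\Diamond$, and three datatypes with labels in $A$: lists $T_1(A)$, binary trees $T_2(A)$ and lazy trees $T_\times(A)$. With $\mathbf 1=\forall\alpha.\alpha\multimap\alpha$, unary numbers are $T_1(\mathbf 1)$ and binary words are $\mathit{Word}=T_1(\mathbf 1+\mathbf 1)$. Put
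$$
\begin{aligned}
F_1(A,B)&=\Diamond\multimap A\multimap B\multimap B,\\
F_2(A,B)&=\Diamond\multimap A\multimap B\multimap B\multimap B,\\
F_\times(A,B)&=\Diamond\multimap A\multimap(B\times B)\multimap B.
\end{aligned}
$$
The system has the common rules of Section 3.1, the rule $P$, the usual additive rules, and the following constants for $\kappa\in\{1,2,\times\}$:
$$
\begin{gathered}
\mathsf{leaf}:T_\kappa(A),\qquad \mathsf{node}_\kappa:F_\kappa(A,T_\kappa(A)),\\
\mathsf{iter}:{!F_\kappa(A,B)}\multimap{!B}\multimap T_\kappa(A)\multimap B,\qquad
\mathsf{split}:{!(A\otimes B)}\multimap{!A}\otimes{!B}.
\end{gathered}
$$

Rule $P$ with an empty context recovers Hofmann's iteration from closed terms. Together, $P$ and $\mathsf{split}$ make $!$ functorial and give both maps between $!(A\otimes B)$ and ${!A}\otimes{!B}$. For lists and lazy trees, iterating at type $B\multimap B$ removes the $!$ from the base case. Extracting $n$ copies from $!A$ with $n$ diamonds, and keeping the diamonds, is an iteration of type ${!A}\multimap T_1(\mathbf 1)\multimap T_1(A)$. The indexed spaces $A^n$ of [9] serve there to construct the datatypes inside the model. We interpret datatypes directly and do not use them.

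### 7.2 Realizers for LFPL

The calculus has the operators $\mathsf{ap}_!$, $\mathsf{split}$, $\mathsf{iter}$ and $\mathsf R_{\ell,g,e}$, where $\ell\in\mathbb N$ and $g,e$ are closed terms. We write $\mathsf R_\ell$ when $g,e$ are understood. There are also *inert* constants $\blacklozenge$, $\mathsf{leaf}$ and $\mathsf{node}_\kappa$. Terms obey one more condition:

3. $\blacklozenge$ occurs in no quotation and no subscript.

Let $\delta(t)$ count the occurrences of $\blacklozenge$ in $t$. We add the contexts $\mathsf{iter}\;{!g}\;E$ and $\mathsf{split}\;{!E}$, and do not allow $c\,E$ for inert $c$. The new rules, with $m\in\{1,2\}$, are
$$
\begin{array}{rcll}
\mathsf{split}\;{!\langle t,u\rangle}&\to&\langle{!t},{!u}\rangle\\
\mathsf{iter}\;{!g}\;{!e}\;t&\to&\mathsf R_{\delta(t)}\,t\\
\mathsf R_\ell\;\mathsf{leaf}&\to&e\\
\mathsf R_\ell\,(\mathsf{node}_m\,d\,a\,t_1\cdots t_m)&\to&g\,d\,a\,(\mathsf R_{\delta(t_1)}t_1)\cdots(\mathsf R_{\delta(t_m)}t_m)&\text{if }\sum_i\delta(t_i)<\ell\\
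\mathsf R_\ell\,(\mathsf{node}_\times\,d\,a\,t)&\to&g\,d\,a\,(\lambda y.\mathsf R_{\delta(t)}(t\,y))&\text{if }\delta(t)<\ell.
\end{array}
$$
Reduction remains deterministic and preserves conditions 1–3. Only $g$ and $e$ are copied, so *reduction never increases $\delta$*.

We give $\mathsf R_{\ell,g,e}$ the weight $(2\ell+1)(\|g\|_r+\|e\|_r)$, and the other new constants the weight $2$. Then $|t|\le\|t\|_r$ still holds for $r\ge1$, and all of (1) holds for terms without $\mathsf R$.

**Proposition 4.** *If $\delta(t)\le n$ and $r=2n+1$, the evaluation of $t$ is bounded by $\|t\|_r$.*

*Proof.* We show that every step lowers the weight. A context multiplies the change by a power of $r$, so it suffices to consider the rules. For β and $\mathsf{ap}_!$, see Table 1. The rule for $\mathsf{split}$ lowers the weight by $2r-1$.

Put $G=\|g\|_r+\|e\|_r$. The rule for $\mathsf{iter}$ replaces weight $rG+4$ by at most $(2n+1)G=rG$, since its argument has at most $n$ diamonds. The rule for $\mathsf{leaf}$ replaces weight greater than $G$ by $\|e\|_r$.

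In the rules for nodes, each argument of the constructor occurs once on each side. The rest of the left side weighs $(2\ell+1)G+2$. For $\mathsf{node}_m$, the rest of the right side weighs at most
$$G+\sum_i(2\delta(t_i)+1)G\le G+\big(2(\ell-1)+2\big)G=(2\ell+1)G.$$
For $\mathsf{node}_\times$, it weighs at most $G+2+(2\ell-1)G=2\ell G+2$. ∎

We extend erasure by the Church encoding of data, reading $\blacklozenge$ as a free variable:
$$
\begin{gathered}
\mathsf{leaf}^\circ=\lambda ge.e,\qquad
\mathsf{node}_m^\circ=\lambda d\,a\,\vec t\,g\,e.\,g\,d\,a\,(t_1\,g\,e)\cdots(t_m\,g\,e),\\
\mathsf{node}_\times^\circ=\lambda d\,a\,t\,g\,e.\,g\,d\,a\,(\lambda y.t\,y\,g\,e),\\
\mathsf{iter}^\circ=\lambda g\,e\,t.\,t\,g\,e,\qquad
\mathsf R_{\ell,g,e}^\circ=\lambda t.\,t\,g^\circ e^\circ,\qquad
\mathsf{split}^\circ=\lambda x.x.
\end{gathered}
$$
Then (2) still holds. The rules for $\mathsf R$ erase to the defining equations of iteration, so erasure gives programs their usual meaning.

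### 7.3 Additives and Inductive Datatypes

Let $\mathsf{in}_i\,t=\lambda x_0x_1.x_i\,t$ and $\mathsf{pr}_i=\lambda x_0x_1.x_i$ for $i=0,1$. Define
$$
\begin{aligned}
X_0+X_1&={\uparrow}\{\mathsf{in}_i\,t\mid i\in\{0,1\},\ t\in X_i\},\\
X_0\times X_1&=\{t\mid t\,\mathsf{pr}_0\in X_0\text{ and }t\,\mathsf{pr}_1\in X_1\}.
\end{aligned}
$$
The right rules for $+$ get the terms $\mathsf{in}_i\,t$, and the left rules for $\times$ get $t[z\,\mathsf{pr}_i/x]$. In the other two rules, the premises have terms $t_0,t_1$ that share variables $\vec y$. The left rule for $+$ and the right rule for $\times$ get, respectively, the affine terms
$$z\,(\lambda x_0\vec y.t_0)\,(\lambda x_1\vec y.t_1)\,\vec y\qquad\text{and}\qquad\lambda z.\,z\,(\lambda\vec y.t_0)\,(\lambda\vec y.t_1)\,\vec y.$$

Interpret $\Diamond$ by ${\uparrow}\{\blacklozenge\}$. Since $\delta$ never increases, every member $d$ of this set has $\delta(d)\ge1$.

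Let $T_\kappa(X)$ be the least saturated set $T$ with $\mathsf{leaf}\in T$ and $\mathsf{node}_\kappa\in F_\kappa(X,T)$. These conditions say that $T$ is closed under the constructors, so this is a monotone inductive definition. Every member reduces to $\mathsf{leaf}$, or to $\mathsf{node}_\kappa$ applied to arguments in the sets prescribed by $F_\kappa(X,T)$.

**Lemma 3 (Iteration).** *Let $X,Y$ be saturated, and let $g\in F_\kappa(X,Y)$ and $e\in Y$ contain no $\blacklozenge$. If $t\in T_\kappa(X)$ and $\delta(t)\le\ell$, then $\mathsf R_\ell\,t\in Y$.*

*Proof.* By induction on $\ell$. If $t\to^*\mathsf{leaf}$, then $\mathsf R_\ell\,t\to^*e\in Y$. Otherwise $t$ reduces to a node containing at most $\ell$ diamonds. At least one of them is in its first argument, so the side condition of the node rule holds.

For $\mathsf{node}_m\,d\,a\,t_1\cdots t_m$, the induction hypothesis gives $\mathsf R_{\delta(t_i)}t_i\in Y$ for each $i$.

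For $\mathsf{node}_\times\,d\,a\,u$, both terms $u\,\mathsf{pr}_i$ lie in $T_\times(X)$ and have $\delta(u)<\ell$ diamonds. The induction hypothesis and saturation give $\lambda y.\mathsf R_{\delta(u)}(u\,y)\in Y\times Y$.

In both cases the right side of the rule lies in $Y$, by the assumption on $g$. Conclude by saturation. ∎

**Theorem 2.** *Theorem 1 holds for LFPL.*

*Proof.* Terms assigned to proofs contain no $\blacklozenge$, so they may be quoted and the earlier cases are unchanged. Injections and projections are sound by definition. After substitution, the two displayed additive terms reduce to an instance of the selected $t_i$, the second when applied to $\mathsf{pr}_i$. Saturation then applies.

The constructors are sound by the definition of $T_\kappa(X)$, and $\mathsf{iter}$ is sound by Lemma 3. Finally, if $t\in{!(X\otimes Y)}$, then
$$\mathsf{split}\,t\to^*\mathsf{split}\;{!\langle u,v\rangle}\to\langle{!u},{!v}\rangle$$
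with $u\in X$ and $v\in Y$. ∎

**Corollary 4 (Soundness).** *In LFPL with polymorphism, the modality $!$ and lazy trees, the function denoted by a closed program of type $\mathit{Word}\multimap\mathit{Word}$ is computable in polynomial time.*

*Proof.* Let $p$ be the realizer of the program and $f$ its function. Represent a word $w$ of length $n$ by the list $\underline w$ with one cell $\mathsf{node}_1\,\blacklozenge\,(\mathsf{in}_i\,\lambda x.x)$ for each digit $i$, ending in $\mathsf{leaf}$. Then $\underline w\in[\![\mathit{Word}]\!]$. Put
$$t_w=\mathsf{iter}\;{!\big(\lambda d\,a.\,a\,(\lambda x.\mathsf s_0)\,(\lambda x.\mathsf s_1)\big)}\;{!\varepsilon}\;(p\,\underline w).$$
By Theorem 2 and Lemma 3, $t_w$ lies in the set $\mathcal B$ of Lemma 2. By (2), it evaluates to $\widehat{f(w)}$.

The term $t_w$ has $n$ diamonds, size $O(n+1)$, no operator $\mathsf R$, and a depth $h$ independent of $w$. By Proposition 4 and (1), its evaluation is bounded by $O\big((n+1)^{h+1}\big)$. ∎

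The same proof covers all base types built from $\mathbf 1,\Diamond,+,\otimes,T_1,T_2$. An input is a constructor term of linear size. An output of type $D$ is printed in prefix notation by a fixed realizer in $[\![D]\!]\multimap\mathcal B\multimap\mathcal B$. It prints nothing for $\mathbf 1$ and $\Diamond$, a tag and the contents for a sum, and both components for a pair. If $q$ prints $A$, then $T_m(A)$ is printed by
$$\mathsf{iter}\;{!\big(\lambda d\,a\,y_1\dots y_m\,x.\ \mathsf s_1(q\,a\,(y_1(\cdots(y_m\,x))))\big)}\;{!\mathsf s_0}.$$

## 8 Conclusion

The four soundness theorems follow from one realizability interpretation without bounds and one weight on untyped terms. For EAL and LAL, the weight at $r=0$ counts steps and the weight at $r=1$ measures growth. For SAL and LFPL, the weight at a value of $r$ linear in the input does both.

The argument also shows that the height of the tower for EAL and the degree of the polynomial for LAL can be bounded in terms of $k$ alone, however deep the proof is. Baillot [5] obtains a sharper dependence of this kind for elementary logic. Here it follows from the fact that a run has $k+2$ evaluations.

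## References

[1] S. Abramsky. Predicative copying and polynomial time. Logic and Semantics seminar, University of Cambridge, 2001/02.

[2] K. Aehlig and H. Schwichtenberg. A syntactical analysis of non-size-increasing polynomial time computation. *ACM Transactions on Computational Logic* 3(3), 2002.

[3] A. Asperti and L. Roversi. Intuitionistic light affine logic. *ACM Transactions on Computational Logic* 3(1), 2002.

[4] R. Atkey. Polynomial time and dependent types. *POPL*, 2024. arXiv:2307.09145.

[5] P. Baillot. On the expressivity of elementary linear logic: characterizing Ptime and an exponential time hierarchy. *Information and Computation* 241, 2015.

[6] P. Baillot and V. Mogbil. Soft lambda-calculus: a language for polynomial time computation. *FoSSaCS*, 2004.

[7] A. Brunel. Quantitative classical realizability. arXiv:1201.4307, 2012.

[8] A. Brunel and A. Madet. Indexed realizability for bounded-time programming with references and type fixpoints. arXiv:1206.4833, 2012.

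[9] U. Dal Lago and M. Hofmann. Quantitative models and implicit complexity. arXiv:cs/0506079, 2005. See also: Realizability models and implicit complexity, *Theoretical Computer Science* 412, 2011.

[10] U. Dal Lago and M. Hofmann. A semantic proof of polytime soundness of light affine logic. *Theory of Computing Systems* 46, 2010.

[11] V. Danos and J.-B. Joinet. Linear logic and elementary time. *Information and Computation* 183(1), 2003.

[12] R. Davies and F. Pfenning. A modal analysis of staged computation. *Journal of the ACM* 48(3), 2001.

[13] J.-Y. Girard. Light linear logic. *Information and Computation* 143(2), 1998.

[14] N. Glover and J. Hoffmann. LFPL: revisited and mechanized. *LICS*, 2026. arXiv:2605.12893.

[15] M. Hofmann. Linear types and non-size-increasing polynomial time computation. *LICS*, 1999.

[16] M. Hofmann. Safe recursion with higher types and BCK-algebra. *Annals of Pure and Applied Logic* 104, 2000.

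[17] J.-L. Krivine. *Lambda-Calculus, Types and Models*. Ellis Horwood, 1993.

[18] Y. Lafont. Soft linear logic and polynomial time. *Theoretical Computer Science* 318, 2004.

[19] A. Madet. A polynomial time λ-calculus with multithreading and side effects. *PPDP*, 2012. arXiv:1209.5851.

[20] K. Terui. Light affine lambda calculus and polynomial time strong normalization. *Archive for Mathematical Logic* 46, 2007.
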